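\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Novikov--Shubin numbers of virtually abelian coverings]{Approximating Novikov--Shubin numbers of virtually abelian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Prob}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\length}{length}

\begin{document}

\begin{abstract}
We show that the Novikov--Shubin numbers of a compact CW complex with virtually abelian fundamental group are limits of alpha numbers along a cofinal tower of finite coverings, unless there is a spectral gap. In rank at most two, almost all finite coverings give the correct limit. In contrast, among finitely generated residually finite groups that virtually surject onto \(\Z\), Kammeyer's upper limit formula holds only for the virtually cyclic ones.
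\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider a compact connected CW complex \(X\) with universal covering \(\widetilde X\). Kammeyer \cite{Kam} attached to a finite covering \(\overline X\) an \emph{alpha number} \(\alpha_p(\overline X)\), which is read off from the smallest positive singular value of the \(p\)-th cellular differential. For virtually cyclic \(\pi_1(X)\), and in the absence of a spectral gap, he proved that the Novikov--Shubin number \(\alpha_p^{(2)}(\widetilde X)\) is the upper limit of the alpha numbers of the finite Galois coverings. We obtain an approximation theorem for all virtually abelian fundamental groups. Say that \emph{almost all} finite index subgroups of \(\Z^d\) have a property if the proportion having it, among those of index at most \(N\), tends to one as \(N\to\infty\).

\begin{theorem}\label{thm:space}
Suppose \(\pi_1(X)\) contains \(Z\cong\Z^d\) with finite index and \(\alpha_p^{(2)}(\widetilde X)<\infty^+\). Then there is a cofinal tower \((\overline X_i)\) of finite coverings with
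\[ \alpha_p^{(2)}(\widetilde X)=\lim_{i\to\infty}\alpha_p(\overline X_i). \]
If \(d\le2\) and \(\varepsilon>0\), then almost all finite index subgroups \(\Gamma\le Z\) satisfy
\[ \bigl|\alpha_p(\Gamma\backslash\widetilde X)-\alpha_p^{(2)}(\widetilde X)\bigr|<\varepsilon. \]
\end{theorem}

\noindent The change of formulation is forced. We will see that the upper limit formula fails for every virtually abelian group of rank at least two, and that Galois coverings do not always suffice.

\subsection{Alpha numbers of finite coverings}
As in \cite{Kam}, we work with matrices. Let \(G\) be a group and \(A\in M(r,s;\C G)\). Denote by \(F_A(\lambda)\) the von Neumann trace of the spectral projection for \([0,\lambda^2]\) of right multiplication by \(AA^*\) on \((\ell^2G)^r\). The \emph{Novikov--Shubin number} of \(A\) is
\[ \alpha^{(2)}(A)=\lim_{\lambda\to0^+}\frac{\log(F_A(\lambda)-F_A(0))}{\log\lambda}, \]
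with the formal value \(\infty^+\) if \(F_A\) is constant near zero. In general one has to distinguish the upper and lower limits \(\overline\alpha^{(2)}(A)\) and \(\underline\alpha^{(2)}(A)\). They agree for all matrices used in this paper.

For a finite index subgroup \(\Gamma\le G\), normal or not, \(A\) induces a map \(A_\Gamma\colon\C[\Gamma\backslash G]^r\to\C[\Gamma\backslash G]^s\). We declare the cosets to be orthonormal. Let \(\sigma^+(A_\Gamma)\) be the smallest positive singular value of \(A_\Gamma\) and let \(m^+(A_\Gamma)\) be its multiplicity.

\begin{definition}[Kammeyer]
The \emph{alpha number} of \(A_\Gamma\) is
\[ \alpha(A_\Gamma)=\frac{\log\bigl(m^+(A_\Gamma)/[G:\Gamma]\bigr)}{\log\sigma^+(A_\Gamma)}. \]
\end{definition}

\noindent If \(A_\Gamma=0\) or \(\sigma^+(A_\Gamma)=1\), we put \(\alpha(A_\Gamma)=0\). The numbers in Theorem~\ref{thm:space} arise by taking for \(A\) the matrix of the \(p\)-th differential of \(\widetilde X\) in a cellular basis.

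\subsection{Approximation for virtually abelian groups}
Theorem~\ref{thm:space} is thus contained in the following result.

\begin{theorem}\label{thm:main}
Let \(G\) contain \(Z\cong\Z^d\) with finite index, let \(A\in M(r,s;\C G)\) satisfy \(\alpha^{(2)}(A)<\infty^+\) and let \(\varepsilon>0\).
\begin{enumerate}[(i)]
\item\label{it:chain} There is a chain \(\Gamma_1\ge\Gamma_2\ge\cdots\) of finite index subgroups of \(Z\), cofinal among the finite index subgroups of \(G\), with \(\alpha(A_{\Gamma_i})\to\alpha^{(2)}(A)\).
\item\label{it:lower} Almost all \(\Gamma\le Z\) satisfy \(\alpha(A_\Gamma)>\alpha^{(2)}(A)-\varepsilon\).
\item\label{it:upper} If \(d\le2\), then almost all \(\Gamma\le Z\) satisfy \(|\alpha(A_\Gamma)-\alpha^{(2)}(A)|<\varepsilon\).
\end{enumerate}
\end{theorem}

\noindent If \(G\) is abelian or virtually cyclic, all these subgroups are normal. For \(d=1\), part \eqref{it:chain} is the difficult half of Kammeyer's theorem, and part \eqref{it:upper} turns his cluster point into a limit outside a set of density zero. We expect \eqref{it:upper} to hold for all \(d\), but we do not prove this.

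We know of no earlier approximation theorem for alpha numbers beyond virtually cyclic groups. The neighboring approximation problem for Fuglede--Kadison determinants has a positive answer for virtually cyclic groups, and was recently answered negatively for the Heisenberg group; see \cite{Kam2} for this and for the history. Over \(\Z^d\), both problems concern small values of Laurent polynomials at torsion points. Results on such values, like those of Dimitrov and Habegger \cite{DH}, typically need algebraic coefficients and a condition on the zero set. Averaging over subgroups allows us to do without either.

\subsection{The role of the upper limit}
The problem posed in \cite{Kam} reads as follows. Limits are taken over the directed set of finite index normal subgroups.

\begin{question}[Kammeyer]\label{q}
Let \(G\) be residually finite. Do all matrices \(A\) over the group algebra of \(G\) with \(\overline\alpha^{(2)}(A)<\infty^+\) satisfy
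\[ \textup{(a)}\ \ \overline\alpha^{(2)}(A)=\limsup_\Gamma\alpha(A_\Gamma),\qquad
\textup{(b)}\ \ \underline\alpha^{(2)}(A)=\liminf_\Gamma\alpha(A_\Gamma)\,? \]
\end{question}

\noindent We answer both parts for a class that contains the infinite virtually polycyclic groups, the nontrivial free groups of finite rank and the infinite surface groups.

\begin{theorem}\label{thm:converse}
Let \(G\) be finitely generated and residually finite, and suppose a finite index subgroup of \(G\) surjects onto \(\Z\). Over any coefficient field between \(\Q\) and \(\C\), the answer to Question~\textup{\ref{q}\,(a)} is positive if and only if \(G\) is virtually cyclic. The answer to \textup{(b)} is negative.
\end{theorem}

\noindent The ``if'' part is the theorem of \cite{Kam}, and the statement on (b) is a direct transfer of the example given there.

\subsection{Outline and organization of the paper}
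Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:torus} we translate Theorem~\ref{thm:main} into the question whether a finite subgroup of a torus meets a certain small set. Section~\ref{sec:any} shows that a subgroup of order about \(N\) usually avoids this set if its volume is below \(N^{-1-\varepsilon}\). This gives \eqref{it:lower}, and an intermediate value argument then gives \eqref{it:chain}. Section~\ref{sec:two} shows, for \(d\le2\), that the set is usually met if its volume is above \(N^{-1+\varepsilon}\). The main input there is Young's large sieve for rational numbers. Section~\ref{sec:limsup} contains the proof of Theorem~\ref{thm:converse} and two examples.

\section{Preliminaries}\label{sec:prelim}

\noindent We write \(\T=\R/\Z\) and \(e(t)=\exp(2\pi\mathrm it)\), and \(\|t\|\) for the distance from \(t\) to \(\Z\). The \(q\)-torsion of \(\T^d\) is \(\T^d[q]\). For \(k\in\Z^d\) we put \(k^\perp=\{x\in\T^d: k\cdot x=0\}\). The divisor function is \(\tau\) and Euler's function is \(\varphi\); both \(\tau(n)\) and \(n/\varphi(n)\) are \(n^{o(1)}\). Implied constants may depend on the matrix, the family of sets and the exponents that have been fixed.

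\subsection{Some facts from number theory}

\begin{theorem}[Evertse \cite{Ev}]\label{thm:evertse}
For \(a_1,\dots,a_n\in\C^\times\), the equation \(a_1\zeta_1+\dots+a_n\zeta_n=1\) has at most \((n+1)^{3(n+1)^2}\) solutions in roots of unity for which no nonempty subsum on the left vanishes.
\end{theorem}

\begin{theorem}[{Young \cite[Theorem~1.3]{Yo}}]\label{thm:young}
Let \(Q,M\ge1\). Let \(b_\xi\) be complex numbers indexed by the primitive \(\xi\in\Z^2\) with \(\xi_2>0\) and \(0<|\xi_1\xi_2|\le M\). Then for each \(\varepsilon>0\)
\[ \sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\bmod q}\Bigl|\sum_\xi b_\xi\,\chi(\xi_1)\overline\chi(\xi_2)\Bigr|^2\ll_\varepsilon(Q^2+M)^{1+\varepsilon}\sum_\xi|b_\xi|^2, \]
where the star restricts the sum to primitive Dirichlet characters.
\end{theorem}

\noindent We also use van der Corput's estimates for a real \(C^2\)-function \(\Phi\) on an interval \(I\), see \cite[Lemmas~4.2, 4.4 and Theorem~5.9]{Ti}. The integral \(\int_Ie(\Phi)\) is \(O(\Lambda^{-1})\) if \(\Phi'\) is monotone and \(|\Phi'|\ge\Lambda\). It is \(O(\Lambda^{-1/2})\) if \(|\Phi''|\ge\Lambda\). If \(\Lambda\le|\Phi''|\le B\Lambda\) and \(I\) has length at most \(q\), where \(q\ge1\), then
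\begin{equation}\label{eq:vdc}
\sum_{m\in I\cap\Z}e(\Phi(m))\ll Bq\Lambda^{1/2}+\Lambda^{-1/2}.
\end{equation}

The next lemma plays the part that Kronecker's theorem has in \cite{Kam}. Its advantage for us is that consecutive terms have bounded ratio.

\begin{lemma}\label{lem:primes}
Let \(l_0,\dots,l_u\) be distinct primes and let at most \(u\) irrational numbers \(\theta_t\) be given. There are \(c>0\) and integers \(1=n_0,n_1,\dots\) such that \(n_{j+1}/n_j\in\{l_0,\dots,l_u\}\) and \(\|n_j\theta_t\|\ge c\) for all \(j\) and \(t\).
\end{lemma}

\begin{proof}
Put \(L=l_0\cdots l_u\) and choose \(0<c\le1/(4L^2)\) with \(c\le\|\theta_t\|\) for all \(t\). Suppose \(\|y\|\ge c\), while \(\|ly\|,\|l'y\|<c\) for two of the primes. B\'ezout's identity gives \(\|y\|<2Lc\le1/(2L)\). Then \(\|ly\|=l\|y\|\ge c\), a contradiction. So each number \(n_j\theta_t\) rules out at most one prime as the next ratio, and one prime remains.
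\end{proof}

\subsection{Definable sets}
\emph{Definable} means definable in the o-minimal structure \(\R_{\mathrm{an}}\), that is, globally subanalytic; see \cite{DM}. We identify \(\T^m\) with \([0,1)^m\), so that trigonometric polynomials are definable. Three facts are needed.

\begin{enumerate}[(D1)]
\item Definable sets have finite decompositions into analytic cells, and definable functions of one variable are piecewise monotone. In a definable family the number of pieces is bounded.
\item If \((E_t)_{t>0}\) is a definable family in \([0,1]^m\), then as \(t\to0\) the volume of \(E_t\) is eventually zero or asymptotic to \(ct^a|\log t|^b\), with \(c>0\), \(a\in\Q\) and an integer \(b\ge0\). In particular, if it tends to zero, it is \(O(t^\eta)\) for some \(\eta>0\).
\item Uniformly for \(E\) in a definable family, \(y\in\T^m\) and \(q\ge1\),
\[ |E\cap(y+\T^m[q])|=q^m\vol(E)+O(q^{m-1}). \]
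\end{enumerate}

\noindent For (D2), the volume is a polynomial in definable functions of \(t\) and their logarithms by \cite{CLR}, and these functions have Puiseux expansions. For (D3), replace summation by integration in one coordinate at a time, using that \(E\) meets each line in boundedly many intervals.

\subsection{Finite subgroups of a torus}
Let \(\Prob_N\) be the uniform distribution on the subgroups \(H\le\T^d\) of order at most \(N\), where \(N\) is a positive integer.

\begin{lemma}\label{lem:subgroups}
There are between \(N^d/d\) and \(N^d\) such subgroups. For primitive \(k\in\Z^d\), for \(n,K\ge1\) and for \(x\in\T^d\) of order \(q\) we have
\[ \Prob_N(|k\cdot H|=n)\le\frac dN,\qquad\Prob_N(|H\cap k^\perp|>K)\le\frac dK,\qquad\Prob_N(x\in H)\le\frac d{q^d}. \]
Moreover, almost all \(H\) meet any fixed nonempty open set.
\end{lemma}

\begin{proof}
We may take \(k=(1,0,\dots,0)\). Then \(H\) is given by \(H'=H\cap k^\perp\), by \(n=|k\cdot H|\), and by one of the \(n^{d-1}\) homomorphisms \(\T[n]\to\T^{d-1}/H'\). By induction on \(d\), between \(n^{d-1}\) and \(n^{d-1}(N/n)^{d-1}=N^{d-1}\) subgroups belong to each \(n\le N\). This gives the count and the first inequality. The second follows because \(|H\cap k^\perp|>K\) forces \(n<N/K\). For the third, apply the count to the torus \(\T^d/\langle x\rangle\).

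By the first inequality, a fixed nontrivial character is nontrivial on almost all \(H\). Hence a fixed trigonometric polynomial has the same mean on almost all \(H\) as on \(\T^d\). Choose a real one with positive mean which is negative outside the given open set.
\end{proof}

\section{The reduction to the torus}\label{sec:torus}

\noindent Let \(G\), \(Z\) and \(A\) be as in Theorem~\ref{thm:main}. Following \cite[Section~5]{Kam}, we regard \(\C G\) as a free left \(\C Z\)-module on coset representatives and obtain a matrix \(\res A\) over \(\C Z\) with \(F_{\res A}=[G:Z]F_A\). For every finite index \(\Gamma\le Z\), the same representatives identify \((\res A)_\Gamma\) with \(A_\Gamma\). The two alpha numbers therefore differ by \(\log[G:Z]/|\log\sigma^+(A_\Gamma)|\). Since \(\sigma^+(A_\Gamma)\) will be arbitrarily small for the subgroups we consider, we may and do assume \(G=Z=\Z^d\) until the end of Section~\ref{sec:two}.

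Now \(A\) is a matrix \(A(x)\) of trigonometric polynomials on \(\T^d\). Let \(f(x)\) be its smallest positive singular value, with \(f(x)=\infty\) if \(A(x)=0\). Put
\[ S_\lambda=\{x\in\T^d: f(x)\le\lambda\},\qquad v(\lambda)=\vol(S_\lambda),\qquad\alpha=\alpha^{(2)}(A). \]
The sets \(S_\lambda\) form a definable family that decreases to the empty set as \(\lambda\to0\). The difference \(F_A(\lambda)-F_A(0)\) is the integral of the number of singular values of \(A(x)\) in \((0,\lambda]\), so it lies between \(v(\lambda)\) and \(rv(\lambda)\). Thus (D2) gives
\begin{equation}\label{eq:volume}
v(\lambda)=\lambda^{\alpha+o(1)},\qquad0<\alpha<\infty.
\end{equation}
This description of Novikov--Shubin numbers over \(\Z^d\) goes back to Lott \cite{Lo}.

Passing to annihilators matches the subgroups \(\Gamma\le\Z^d\) of index \(n\) with the subgroups \(H\le\T^d\) of order \(n\). The map \(A_\Gamma\) is unitarily equivalent to \(\bigoplus_{x\in H}A(x)\). Therefore
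\[ \sigma^+(A_\Gamma)=\sigma(H):=\min_{x\in H}f(x), \]
and \(\sigma(H)\le\lambda\) means that \(H\) meets \(S_\lambda\). The multiplicity is controlled as follows.

\begin{lemma}\label{lem:mult}
There are \(C\ge1\) and a finite nonempty set \(\mathcal K\) of primitive vectors such that, whenever \(\sigma(H)<f(0)\),
\[ m^+(A_\Gamma)\le C\max_{k\in\mathcal K}|H\cap k^\perp|. \]
\end{lemma}

\begin{proof}
Write \(\det(A(x)A(x)^*-\sigma(H)^2)=\sum_{j\in J}c_je(j\cdot x)\), where the finite set \(J\subset\Z^d\) does not depend on \(H\). This function is nonzero at \(x=0\), and \(m^+(A_\Gamma)\) is at most \(r\) times its number of zeros in \(H\). At each such zero, choose a minimal vanishing subsum of nonzero terms. It involves at least two indices \(j\ne j'\). Divide it by \(-c_je(j\cdot x)\). Theorem~\ref{thm:evertse} shows that, for each choice of subsum, \((j'-j)\cdot x\) takes boundedly many values. So does \(k\cdot x\), where \(k\) is a primitive vector parallel to \(j'-j\). Each value is taken by at most \(|H\cap k^\perp|\) points of \(H\).
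\end{proof}

\section{The case of arbitrary rank}\label{sec:any}

\subsection{Counting torsion points}
We need to improve the error term of (D3) for the sets \(S_\lambda\). This is possible away from finitely many cosets of subtori. The method is the usual one for rational points near curves, where much sharper results are known under curvature assumptions \cite{VV}.

\begin{proposition}\label{prop:count}
There is a finite set \(\Theta\) of pairs \((k,\theta)\), with \(k\in\Z^d\) primitive and \(\theta\in\R\), with the following property. For each \(0<a<\alpha\) there is \(\gamma>0\) such that the sets
\[ R_N=\bigl\{x\in S_{N^{-1/a}}:\ \|k\cdot x-\theta\|\notin(0,N^{-1-\gamma}]\text{ for all }(k,\theta)\in\Theta\bigr\} \]
satisfy \(|R_N\cap(y+\T^d[q])|\ll q^{d-1-\gamma}\), uniformly for large \(N\), \(q\le N\) and \(y\in\T^d\).
\end{proposition}

\begin{proof}
Put \(\lambda=N^{-1/a}\) and \(v=v(\lambda)\). By \eqref{eq:volume} there is \(\gamma_0>0\) with \(v\le N^{-1-2\gamma_0}\) for large \(N\). Put \(\delta=N^{-1-\gamma_0}\). For \(0<\gamma<\gamma_0\) we will bound the number of points by a constant times
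\begin{equation}\label{eq:goal}
q^{d-1}\bigl(qv+q\delta+v/\delta+\lambda^\eta+q^{-\eta}\bigr),
\end{equation}
where \(\eta>0\) depends only on \(A\) and may decrease from line to line. As \(q\le N\), each term in the bracket is at most a fixed negative power of \(q\), so this suffices.

Let \(P\) be a nonzero minor of \(A\) of maximal size and let \(Y\subset\T^d\) be its zero set. Then \(f\) is continuous off \(Y\), and \(|P|\ll\lambda\) on \(S_\lambda\). After a change of basis of \(\Z^d\), the frequencies of \(P\) have distinct last coordinates. Write \(x=(x',x_d)\). Up to a monomial, \(P(x',\cdot)\) is a polynomial in \(e(x_d)\) of fixed degree whose leading coefficient has constant modulus. Hence the fibers \(Y_{x'}\) are finite. Factoring this polynomial also shows that the length \(\ell(x')\) of the fiber of \(S_\lambda\) over \(x'\) is \(O(\lambda^\eta)\), uniformly in \(x'\). By (D1), \(\ell\) is definable in \(x'\) and \(\lambda\).

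Call \(x'\) \emph{regular} if the fiber of \(S_\lambda\) over \(x'\) is disjoint from \(Y_{x'}\) and each of its components has a point of \(Y_{x'}\) in its closure. A fixed \(x'\) is regular for all small \(\lambda\). Indeed, \(f(x',\cdot)\) is positive, it is monotone on small one-sided punctured neighborhoods of the points of \(Y_{x'}\), and it is bounded away from zero elsewhere. By dominated convergence and (D2), the irregular points have volume \(O(\lambda^\eta)\).

Let \(E\) be the set of \(x'\) that are irregular or have \(\ell(x')>\delta\). Then \(\vol(E)\ll\lambda^\eta+v/\delta\). Over a grid point \(x'\in y'+\T^{d-1}[q]\) lie at most \(q\ell(x')+O(1)\) grid points of \(S_\lambda\). Applying (D3) to the sets \(\{\ell>t\}\) and integrating over \(t\) gives
\[ \sum_{x'\in y'+\T^{d-1}[q]}\ell(x')=q^{d-1}v+O(q^{d-2}\lambda^\eta). \]
Together with (D3) for \(E\), this bounds the number of points over \(E\) by \eqref{eq:goal}.

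By (D1), \(Y\) is a finite union of graphs of definable analytic functions \(h\) on cells \(D\subset[0,1)^{d-1}\). Each remaining point \(x\) lies outside \(Y\) and satisfies
\begin{equation}\label{eq:near}
x'\in D,\qquad\|x_d-h(x')\|\le\delta
\end{equation}
for one of these graphs. Over each \(x'\) there are \(O(q\delta+1)\) grid points with \eqref{eq:near}. By (D3) we can thus discard all cells of volume zero. So let \(D\) be open in \(\R^{d-1}\); for \(d=1\) it is a point and \(h\) counts as affine.

Suppose \(h\) is affine. By analyticity, \(P\) vanishes on the whole hyperplane through the graph. As \(P\ne0\), this hyperplane is not dense in \(\T^d\), so it has an equation \(k\cdot x=\theta\) with primitive \(k\in\Z^d\). We let \(\Theta\) consist of the pairs so obtained. A point \(x\notin Y\) with \eqref{eq:near} satisfies \(0<\|k\cdot x-\theta\|\le|k_d|\delta\), so it is not in \(R_N\) for large \(N\).

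Suppose \(h\) is not affine. Then \(\partial_u^2h\not\equiv0\) for some \(u\in\{0,1\}^{d-1}\), and the zero set of this analytic function is null. Put \(M=q^{1/12}\). By (D2) we have \(M^{-1}\le|\partial_u^2h|\le M\) outside a subset of \(D\) of volume \(O(q^{-\eta})\), which we discard as before. The other grid points of \(D\) lie on \(O(q^{d-2})\) segments \(m\mapsto x_0'+mu/q\) along which these inequalities hold. On such a segment, \eqref{eq:near} implies
\[ \|\Phi(m)\|\le\kappa:=q\delta+q^{-1/3},\quad\text{where}\quad\Phi(m)=q\bigl(h(x_0'+mu/q)-y_d\bigr). \]
If \(\kappa\ge1/4\), the segment trivially accounts for \(O(\kappa q)\) points. Otherwise there is at most one point for each \(m\). For \(j\ge1\), estimate \eqref{eq:vdc} gives \(\sum_me(j\Phi(m))\ll M^2\sqrt{jq}\). Majorizing by a Fej\'er kernel, we find that the number of points is
\[ \ll\kappa\sum_{0\le j\le1/\kappa}\Bigl|\sum_me(j\Phi(m))\Bigr|\ll\kappa q+M^2\sqrt{q/\kappa}\ll q^2\delta+q^{5/6}. \]
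Summing over the segments gives \eqref{eq:goal}.
\end{proof}

\noindent The points removed from \(S_{N^{-1/a}}\) are easy to handle. If \(N\) is large and a point \(x\) satisfies \(0<\|k\cdot x-\theta\|\le N^{-1-\gamma}\) and \(n(k\cdot x)=0\) with \(1\le n\le N\), then \(\|n\theta\|=n\|k\cdot x-\theta\|\), so
\begin{equation}\label{eq:flat}
0<\|n\theta\|\le N^{-\gamma}.
\end{equation}

\subsection{Generic subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\eqref{it:lower}]
Fix \(0<a<\alpha\) and \(q_0\ge1\). For large \(N\), the set \(S_{N^{-1/a}}\) has no point of order at most \(q_0\). Lemma~\ref{lem:subgroups} and Proposition~\ref{prop:count} then give
\[ \Prob_N(H\cap R_N\ne\emptyset)\ll\sum_{q_0<q\le N}q^{-d}q^{d-1-\gamma}\ll q_0^{-\gamma}. \]
So almost all \(H\) avoid \(R_N\). If \(H\) meets \(S_{N^{-1/a}}\setminus R_N\), then \(n=|k\cdot H|\) satisfies \eqref{eq:flat} for some \((k,\theta)\in\Theta\). For rational \(\theta\) this is impossible when \(N\) is large. For irrational \(\theta\) it holds for \(o(N)\) values of \(n\), by equidistribution. By Lemma~\ref{lem:subgroups}, almost all \(H\) therefore satisfy \(\sigma(H)>N^{-1/a}\).

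Each \(S_\lambda\) is definable of positive volume, so it has interior points. By Lemma~\ref{lem:subgroups}, \(\sigma(H)\) tends to zero in probability. Lemmas~\ref{lem:mult} and~\ref{lem:subgroups} now show that almost all \(H\) satisfy
\[ |H|/m^+(A_\Gamma)\ge C^{-1}\min_{k\in\mathcal K}|k\cdot H|\ge N/\log N. \]
Hence \(\alpha(A_\Gamma)\ge a-o(1)\) for almost all \(\Gamma\), and \(a<\alpha\) was arbitrary.
\end{proof}

\subsection{A convergent chain}
We start from a subgroup whose alpha number is not too large and enlarge it in bounded steps until it behaves generically.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\eqref{it:chain}]
Let \(0<\varepsilon<\alpha\). It is enough to find subgroups \(\Gamma\) with \(|\alpha(A_\Gamma)-\alpha|\le2\varepsilon\) and with \(\sigma^+(A_\Gamma)\) arbitrarily small. Indeed, one then constructs \(\Gamma_i\) inductively, by applying this with \(\Gamma_{i-1}\cap i!Z\) in place of \(Z\) and with \(\varepsilon\) tending to zero.

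Choose \(w\in\Z^d\) with \(k\cdot w\ne0\) for all \(k\in\mathcal K\). Choose \(|\Theta|+1\) primes that divide none of these integers, and let \(L\) be their product. For \(\sigma(H)<1\) write \(\beta(H)=\log|H|/\log(1/\sigma(H))\).

Let \(p>L\) be a large prime and \(\lambda=p^{-1/(\alpha+\varepsilon)}\). By \eqref{eq:volume}, \(pv(\lambda)\to\infty\) as \(p\to\infty\). Each \(k^\perp\) contains \(p^{d-1}\) points of \(\T^d[p]\). So (D3) yields \(x\in S_\lambda\cap\T^d[p]\) with \(k\cdot x\ne0\) for all \(k\in\mathcal K\). The group \(H_0=\langle x\rangle\) satisfies
\[ \sigma(H_0)\le\lambda,\qquad\beta(H_0)\le\alpha+\varepsilon. \]
We fix \(p\) so large that also \(\lambda<f(0)\) and \(\log(CL)\le\varepsilon\log(1/\lambda)\).

Apply Lemma~\ref{lem:primes} to the chosen primes and the numbers \(p\theta\), for the irrational \(\theta\) occurring in \(\Theta\). Let \((n_j)\) be the resulting sequence. For a large index \(J\), pick \(b\in(\Z/Ln_J\Z)^d\) uniformly subject to \(b\equiv w\bmod L\), and put
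\[ H_j=H_0+\langle b/n_j\rangle,\qquad0\le j\le J. \]
These groups increase with \(j\). Each \(k\in\mathcal K\) maps \(H_j\) onto a group of order \(pn_j\). Hence \(|H_j|=pn_j\) and \(H_j\cap k^\perp=0\).

We claim that \(\beta(H_J)>\alpha-\varepsilon\) for some \(J\) and \(b\). Use Proposition~\ref{prop:count} with \(a=\alpha-\varepsilon\) and \(N=pn_J\). The elements of \(H_J\) have the form \(y+tb/q\) with \(y\in H_0\), \(q\mid n_J\) and \(t\in(\Z/q\Z)^\times\). Here \(tb/q\) takes each value in \(\T^d[q]\) with probability at most \((L/q)^d\). Given \(q_0\), no element with \(q\le q_0\) lies in \(S_{N^{-1/a}}\) once \(J\) is large. The expected size of \(H_J\cap R_N\) is then
\[ \ll pL^d\sum_{q\mid n_J,\ q>q_0}q^{-\gamma}. \]
The series \(\sum q^{-\gamma}\) converges when \(q\) runs over the integers whose prime factors divide \(L\). So the expectation is less than one for suitable \(q_0\) and all large \(J\), and some \(b\) gives \(H_J\cap R_N=\emptyset\). A point of \(H_J\) in \(S_{N^{-1/a}}\setminus R_N\) would give \eqref{eq:flat} with \(n=N\). For large \(J\) this is impossible, trivially if \(\theta\) is rational and by the choice of \((n_j)\) otherwise. This proves the claim.

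Since \(\sigma(H_{j+1})\le\sigma(H_j)\le\lambda\) and \([H_{j+1}:H_j]\le L\), we have \(\beta(H_{j+1})\le\beta(H_j)+\varepsilon\). The first \(j\) with \(\beta(H_j)>\alpha-\varepsilon\) thus satisfies \(|\beta(H_j)-\alpha|\le\varepsilon\). For the annihilator \(\Gamma\) of \(H_j\), Lemma~\ref{lem:mult} gives \(m^+(A_\Gamma)\le C\), whence \(|\alpha(A_\Gamma)-\beta(H_j)|\le\varepsilon\).
\end{proof}

\section{The case of rank at most two}\label{sec:two}

\noindent The following result is an analogue, for finite subgroups of the torus, of the random Minkowski theorem of Athreya and Margulis \cite{AM}. As in the work of Rogers \cite{Ro} on random lattices, we estimate a second moment.

\begin{theorem}\label{thm:hit}
Let \(d\le2\) and \(\gamma>0\). Let \(U_N\subset\T^d\) be members of one definable family with \(\vol(U_N)\ge N^{-1+\gamma}\) for large \(N\). Then \(\Prob_N(H\cap U_N=\emptyset)\to0\).
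\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\eqref{it:upper}]
For \(a>\alpha\), Theorem~\ref{thm:hit} applies to \(U_N=S_{N^{-1/a}}\) by \eqref{eq:volume}. So almost all \(H\) have \(\sigma(H)\le N^{-1/a}\), and thus \(\alpha(A_\Gamma)\le a\). Combine this with \eqref{it:lower}.
\end{proof}

\noindent For \(d=1\), the set \(U_N\) contains an interval of length \(\gg N^{-1+\gamma}\), and Theorem~\ref{thm:hit} is clear. From now on let \(d=2\) and let \(N\) be large.

\subsection{A test function}
Fix a smooth probability density \(\psi\) supported in \([-1,1]\) and put \(\psi_\delta(t)=\delta^{-1}\psi(t/\delta)\).

\begin{lemma}\label{lem:test}
There are a set \(T\subset\R^2\) of area \(w\ge N^{-1+\gamma/2}\), a number \(\delta\ge w/2\) and a norm \(\nu\) on \(\R^2\) with unit ball of area \(4\) such that \(g=1_T*(\psi_\delta\otimes\psi_\delta)\) is supported in the interior of \(U_N\) and
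\[ |\widehat g(\xi)|\ll\frac1{|\xi|},\qquad|\widehat g(\xi)|^2\ll\frac w{\nu(\xi)^2}\qquad(\xi\ne0). \]
\end{lemma}

\begin{proof}
Put \(v=\vol(U_N)\). For \(t>0\) let \(C_t\) be the set of points at distance \(t\) from \(\R^2\setminus U_N\). These sets have empty interior and belong to one definable family. By (D1), each consists of boundedly many points and arcs, where each arc is, up to swapping the coordinates, the graph of a \(C^2\)-function \(h\) with \(|h'|\le1\) and with \(h''\) monotone and of constant sign or zero. In particular their lengths are bounded. The coarea formula gives \(v=\int_0^1\length(C_t)\,dt\), and for a small constant \(c\) the range \(t\le cv\) contributes at most \(v/2\). So for some \(t\ge cv\), one of the arcs lies over an interval of length \(\ell_0\) with \(t\ell_0\gg v/\log N\).

Put \(\delta=t/4\). Since \(\int|h''|\le2\), we have \(|h''|\le4/\ell_0\) on at least half of the interval. Splitting the range of \(|h''|\) dyadically, we find a subinterval \(I\) of length \(\ell\gg\ell_0/\log N\) on which either \(\kappa\le|h''|\le2\kappa\) for some \(\kappa>0\), or \(|h''|\le\delta\). In the latter case set \(\kappa=0\). Let
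\[ T=\{x: x_1\in I,\ |x_2-h(x_1)|\le\delta\}. \]
Its area is \(w=2\delta\ell\gg v/\log^2N\). The support of \(g\) lies within distance \(3\delta<t\) of \(C_t\), as required. The perimeter of \(T\) is bounded, so the divergence theorem gives the first estimate.

For the second, fix \(\theta\in h'(I)\) and put
\[ \omega=\max\{\kappa\ell,\delta/\ell\},\qquad\nu(\xi)=\max\bigl\{\omega^{1/2}|\xi_2|,\ \omega^{-1/2}|\xi_1+\theta\xi_2|\bigr\}. \]
Then \(|h'-\theta|\le2\omega\) on \(I\), and
\[ |\widehat g(\xi)|\le\min\{2\delta,|\xi_2|^{-1}\}\,|J|,\quad\text{where}\quad J=\int_Ie(\xi_1x+\xi_2h(x))\,dx. \]
If \(|\xi_1+\theta\xi_2|\ge4\omega|\xi_2|\), the derivative of the phase is monotone and has modulus at least \(\omega^{1/2}\nu(\xi)/2\). Then \(|\widehat g(\xi)|^2\ll\delta^2/(\omega\nu(\xi)^2)\le\delta\ell/\nu(\xi)^2\).

Otherwise \(\nu(\xi)^2\le16\omega\xi_2^2\), and it suffices to show \(|\widehat g(\xi)|^2\ll\delta\ell/(\omega\xi_2^2)\). If \(\omega=\delta/\ell\), this follows from \(|J|\le\ell\). If \(\omega=\kappa\ell\), it follows from \(|J|^2\ll1/(\kappa|\xi_2|)\) and \(\min\{2\delta,|\xi_2|^{-1}\}^2\le2\delta/|\xi_2|\).
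\end{proof}

\noindent We regard \(g\) as a function on \(\T^2\). Let \(k\) be a \(\nu\)-shortest nonzero vector of \(\Z^2\); it is primitive. Since \(\delta N\gg N^{\gamma/2}\) and \(\widehat\psi\) decays rapidly, we have
\begin{equation}\label{eq:split}
g=w+g_1+g_2+O(N^{-2}).
\end{equation}
Here \(g_1\) and \(g_2\) collect the terms of the Fourier series with \(0<|\xi|_\infty\le N\) and with \(\xi\in\Z k\) and \(\xi\notin\Z k\), respectively. Let \(c(\xi)\) denote the coefficients of \(g_2\).

List \(\Z^2\setminus\Z k\) by increasing norm \(\nu\). The closed \(\nu\)-ball through the \(j\)-th point contains \(0\), \(\pm k\) and \(j\) lattice points off their line. By Pick's theorem its area is at least \(j/2\), so the \(j\)-th point has \(\nu^2\ge j/8\). Lemma~\ref{lem:test} thus gives, for all integers \(m\ne0\),
\begin{equation}\label{eq:multiples}
\sum_{\xi\in\Z^2}|c(m\xi)|^2\ll\frac w{m^2}\sum_{\substack{\xi\notin\Z k\\|\xi|_\infty\le N}}\nu(\xi)^{-2}\ll\frac{w\log N}{m^2}.
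\end{equation}

\subsection{The second moment}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
We first reduce to cyclic groups. The intersections of \(H\) with the two coordinate circles generate a group \(\T[m_1]\times\T[m_2]\). By Lemma~\ref{lem:subgroups}, \(m_1,m_2\le K\) with probability at least \(1-4/K\). This group is the kernel of \(\pi(x)=(m_1x_1,m_2x_2)\). So \(H=\pi^{-1}(\pi(H))\), and \(\pi(H)\) meets both coordinate circles trivially. Hence \(\pi(H)\) equals
\[ H_{n,b}=\langle(1/n,b/n)\rangle\quad\text{for some }n\le N,\ b\in(\Z/n\Z)^\times. \]
Moreover, \(H\) meets \(U_N\) if and only if \(\pi(H)\) meets \(\pi(U_N)\), and the sets \(\pi(U_N)\) again satisfy the hypotheses. As \(K\) is arbitrary, it suffices to prove that only \(o(N^2)\) of the groups \(H_{n,b}\) with \(N/\log N\le n\le N\) avoid \(U_N\).

Below, \(n\) runs over this range and \(b,t,t'\) run over \((\Z/n\Z)^\times\). Put
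\[ Y(n,b)=\sum_tg(t/n,tb/n),\qquad\overline Y(n)=\frac1{\varphi(n)}\sum_bY(n,b), \]
and define \(Y_i\) and \(\overline Y_i\) likewise from \(g_i\).

\smallskip
\emph{The mean.} By M\"obius inversion, the sum of \(\psi_\delta(j/n-x)\) over the integers \(j\) coprime to \(n\) is \(\varphi(n)+O(\tau(n)/\delta)\). This is \((1+o(1))\varphi(n)\), uniformly in \(x\). Therefore
\begin{equation}\label{eq:mean}
\overline Y(n)=\frac1{\varphi(n)}\sum_{t,t'}g(t/n,t'/n)=(1+o(1))\varphi(n)w=N^{1-o(1)}w.
\end{equation}

\smallskip
\emph{Frequencies on the line.} Ramanujan sums satisfy \(|\sum_te(tj/n)|\le\gcd(j,n)\). With the first estimate of Lemma~\ref{lem:test} we get
\[ |Y_1(n,b)|\ll\gcd(k_1+bk_2,n)\sum_{1\le m\le N}\frac{\gcd(m,n)}m. \]
As \(k\) is primitive, the congruence \(k_1+bk_2\equiv0\) has at most one solution modulo any divisor of \(n\). So \(\sum_b\gcd(k_1+bk_2,n)\le n\tau(n)\). Also \(\sum_{n\le N}\gcd(m,n)\le N\tau(m)\). It follows that
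\begin{equation}\label{eq:first}
\sum_{n,b}|Y_1(n,b)-\overline Y_1(n)|\le2\sum_{n,b}|Y_1(n,b)|\le N^{2+o(1)}.
\end{equation}

\smallskip
\emph{Frequencies off the line.} Let \(\mathfrak g(\chi,j)=\sum_t\chi(t)e(tj/n)\). Parseval's identity on \((\Z/n\Z)^\times\) gives
\[ V:=\sum_{n,b}|Y_2(n,b)-\overline Y_2(n)|^2=\sum_n\frac1{\varphi(n)}\sum_{\chi\ne\chi_0}\Bigl|\sum_\xi c(\xi)\,\mathfrak g(\overline\chi,\xi_1)\,\mathfrak g(\chi,\xi_2)\Bigr|^2. \]
Suppose \(\chi\) is induced by the primitive character \(\chi^*\) modulo \(q>1\), and \(n=qn'\). Removing the condition \(\gcd(t,n')=1\) by M\"obius inversion gives the standard formula
\[ \mathfrak g(\chi,j)=\mathfrak g(\chi^*)\sum_{u\mid\gcd(j,n')}u\,\mu(n'/u)\,\chi^*(n'/u)\,\overline{\chi^*}(j/u), \]
where the Gauss sum \(\mathfrak g(\chi^*)\) has modulus \(\sqrt q\). The sum over \(\xi\) in \(V\) thus has modulus at most \(q\sum_{u_1,u_2\mid n'}u_1u_2|D_u(\chi^*)|\), where
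\[ D_u(\chi)=\sum_{\xi_1\xi_2\ne0}c(u_1\xi_1,u_2\xi_2)\,\chi(\xi_1)\overline\chi(\xi_2). \]
Write \(u_0=\gcd(u_1,u_2)\) and \(l=\lcm(u_1,u_2)\). We apply the Cauchy--Schwarz inequality to the sum over \(u_1,u_2\). We then sum over the multiples \(n\) of \(ql\), for which \(\sum\tau(n)^2/\varphi(n)\le N^{o(1)}/(ql)\). Since \(q\le N/l\) and \(u_1u_2=u_0l\), this yields
\begin{equation}\label{eq:V}
V\le N^{1+o(1)}\sum_{u_1,u_2\le N}u_0^2\sum_{1<q\le N/l}\ \sideset{}{^*}\sum_{\chi\bmod q}|D_u(\chi)|^2.
\end{equation}

In \(D_u\) write \(\xi=m\xi'\), with \(0<|m|\le N\), \(\xi'\) primitive and \(\xi'_2>0\). Then \(\chi(\xi_1)\overline\chi(\xi_2)=|\chi(m)|^2\chi(\xi_1')\overline\chi(\xi_2')\). In all terms that occur, both \(|\xi_1'\xi_2'|\) and \(q^2\) are at most \(N^2/(u_1u_2)\). The arguments of \(c\) lie in \(mu_0\Z^2\). Apply Theorem~\ref{thm:young} and \eqref{eq:multiples} for each \(m\), and sum with the triangle inequality:
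\[ \Bigl(\sum_{1<q\le N/l}\ \sideset{}{^*}\sum_{\chi\bmod q}|D_u(\chi)|^2\Bigr)^{1/2}\le\frac{N^{1+o(1)}}{\sqrt{u_1u_2}}\sum_{0<|m|\le N}\frac{\sqrt w}{|m|u_0}\le\frac{N^{1+o(1)}\sqrt w}{u_0\sqrt{u_1u_2}}. \]
Inserting this in \eqref{eq:V}, we obtain
\begin{equation}\label{eq:second}
V\le N^{3+o(1)}w\sum_{u_1,u_2\le N}\frac1{u_1u_2}=N^{3+o(1)}w.
\end{equation}

\smallskip
If \(H_{n,b}\) avoids \(U_N\), then \(Y(n,b)=0\). By \eqref{eq:split} and \eqref{eq:mean}, we then have \(|Y_i(n,b)-\overline Y_i(n)|\ge N^{1-o(1)}w\) for \(i=1\) or \(i=2\). By \eqref{eq:first} and \eqref{eq:second}, the number of such pairs is at most \(N^{2+o(1)}/(Nw)\le N^{2-\gamma/2+o(1)}\).
\end{proof}

\noindent This completes the proof of Theorem~\ref{thm:main}. The assumption \(d\le2\) entered only through Theorem~\ref{thm:hit}, whose extension to \(d\ge3\) we leave open.

\section{The upper limit of alpha numbers}\label{sec:limsup}

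\subsection{Groups that virtually surject onto the integers}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Choose a finite index normal subgroup \(G_0\trianglelefteq G\) with first Betti number \(b\ge1\). Let \(\rho\colon G_0\to\Z^b\) be its maximal torsion-free abelian quotient. The kernel \(K\) is normal in \(G\). Choose a finite generating set \(\Sigma\) of \(G_0\) consisting of lifts \(g_1,\dots,g_b\) of the standard basis and of elements of \(K\). Write \(g=g_1\).

Let \(\Gamma_0\le G_0\) be any finite index normal subgroup of \(G\) and put \(m=[G:\Gamma_0]\). For each multiple \(n\) of \(m\), the group
\[ \Gamma(n)=\Gamma_0\cap\rho^{-1}(n\Z^b) \]
is normal in \(G\) and contains every \(g_i^n\), and \(g\) has order exactly \(n\) modulo \(\Gamma(n)\). So the alpha number of \(5g^2-6g+5\) at \(\Gamma(n)\) is that of the same polynomial over \(\Z/n\Z\). By \cite[Section~3.1]{Kam}, it is at most \(\frac12+o(1)\) along suitable multiples \(n\) of \(m\), while the Novikov--Shubin number is \(1\). This disproves (b).

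For virtually cyclic \(G\), statement (a) is proved in \cite{Kam}. Assume \(G\) is not virtually cyclic. Let \(B\) be the row \((1-x)_{x\in\Sigma}\) and consider the block sum
\[ A=B\oplus\bigl(2(1-g)\bigr) \]
over \(\Z G\). From \(BB^*\ge(1-g)(1-g)^*\) we get \(F_B\le F_{1-g}\). As \(F_{1-g}(\lambda)\asymp\lambda\) near zero, we have \(\alpha^{(2)}(A)=1\). We show that \(\limsup_\Gamma\alpha(A_\Gamma)\ge\frac54\).

Let \(\Gamma\le G_0\) be normal of finite index in \(G\) and let \(n\ge7\). Put \(Q=G_0/\Gamma\) and let \(F\) be the image of \(K\) in \(Q\). Suppose that
\begin{equation}\label{eq:short}
\rho(\Gamma)=n\Z^b,\qquad g^n\in\Gamma,\qquad\text{all elements of \(F\) have \(\Sigma\)-length}\le n/7.
\end{equation}
The right \(G_0\)-module \(\C[G/\Gamma]\) is a sum of copies of \(\C Q\), so we may compute in \(\C Q\). The \(F\)-invariant vectors and their orthogonal complement are submodules. A vector \(u\) in the complement has average zero under \(F\), so
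\[ \|u\|_2\le\max_{y\in F}\|u-uy\|_2\le\tfrac n7\|uB\|_2. \]
There, all singular values of \(B\) are at least \(7/n>2\sin(\pi/n)\). On the invariant vectors, \(BB^*\) is the standard Laplacian of \((\Z/n\Z)^b\). So \(B\) has smallest positive singular value \(2\sin(\pi/n)\), with multiplicity \(2b\). That of the second block is \(4\sin(\pi/n)\). Hence
\[ \alpha(A_\Gamma)=\frac{\log(2b/|Q|)}{\log(2\sin(\pi/n))}. \]
It remains to find \(\Gamma\le\Gamma_0\) satisfying \eqref{eq:short} with \(n\) arbitrarily large and \(|Q|\ge n^{5/4}\).

If \(b\ge2\), take \(\Gamma=\Gamma(n)\). Then \(|Q|\ge n^2\). The group \(F\cong K/(K\cap\Gamma_0)\) is represented by finitely many words that do not depend on \(n\), so \eqref{eq:short} holds for large \(n\).

If \(b=1\), then \(K\) is infinite. By residual finiteness there is a normal subgroup \(L\) of \(G\), contained in \(K\cap\Gamma_0\), such that \(k=[K:L]\) is finite and as large as we please. We require \(k\ge\max\{m,14\}\). Let \(t\) be the order of the automorphism that \(g\) induces on \(K/L\). A theorem of Horo\v sevski\u\i\ \cite{Ho} says that an automorphism of a nontrivial finite group has smaller order than the group. So \(t<k\). The element \(g^t\) is central in \(G_0/L\), and its conjugates in \(G/L\) have the form \(g^{\pm t}y\) with \(y\in K/L\). Thus the conjugates of \(g^{tk}\) are \(g^{\pm tk}\). It follows that
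\[ \Gamma=L\langle g^n\rangle,\qquad n=tk^2m, \]
is normal in \(G\) and contained in \(\Gamma_0\). The group \(F\cong K/L\) is generated by the elements \(g^jxg^{-j}\) with \(0\le j<t\) and \(x\in\Sigma\cap K\). Each element of \(F\) is a product of fewer than \(k\) of these, so it has length at most \(2tk\le n/7\). Finally, \(k^2\le n\le k^4\) shows that \(n\) is large and that \(|Q|=kn\ge n^{5/4}\).
\end{proof}

\subsection{Two examples}
Let \(z_1,z_2\) be the standard generators of \(\Z^2\).

The exceptional subgroups in Theorem~\ref{thm:main}\,\eqref{it:upper} can have arbitrarily large alpha numbers. Let \(G=\Z^2\) and \(A=((z_1-1)(z_2-2))\), so that \(\alpha^{(2)}(A)=1\). For \(\Gamma=n\Z\times m\Z\) with \(n\ge7\) we have \(\sigma^+(A_\Gamma)=2\sin(\pi/n)\) and \(m^+(A_\Gamma)=2\). Letting \(m\to\infty\) for each fixed \(n\) shows \(\limsup_\Gamma\alpha(A_\Gamma)=\infty\).

The chain in Theorem~\ref{thm:main}\,\eqref{it:chain} cannot always consist of normal subgroups. Let \(G=\Z^2\rtimes W\), where \(W\) is the group of signed permutation matrices, and let \(A\) be the row \((z_1-1,\ (z_2-1)^2)\). As \(A\) has entries in \(\Z[\Z^2]\), we may compute on \(\T^2\), where \(f(x)\asymp\|x_1\|+\|x_2\|^2\) for \(x\ne0\). Thus \(\alpha^{(2)}(A)=\frac32\). If a finite index subgroup \(\Gamma\le\Z^2\) is normal in \(G\) and projects onto \(n\Z\) in the first coordinate, then \(2n\Z^2\le\Gamma\le n\Z^2\). Its annihilator therefore satisfies \(\T^2[n]\le H\le\T^2[2n]\). For large \(n\), the minimum \(\sigma(H)\asymp n^{-2}\) is attained at exactly two points, both with \(x_1=0\), and \(|H|\asymp n^2\). So the alpha numbers of the finite index normal subgroups of \(G\) converge to \(1\), whereas those of almost all finite index subgroups of \(\Z^2\) are close to \(\frac32\).

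\end{document}
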